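\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\frkl}{\mathfrak l}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\huaD}{\mathcal D}
\newcommand{\huaH}{\mathcal H}
\newcommand{\huaV}{\mathcal V}
\newcommand{\half}{\tfrac12}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Lie $n$-algebras, cubic $L_\infty$-algebras and multiple quasi-Poisson groupoids}
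\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang, Sheng and Xu showed that the dual of a Lie $2$-algebra is a Lie-quasi-Poisson groupoid. We prove the corresponding statement for all $n$. The dual of a finite-dimensional Lie $n$-algebra is a finite-dimensional $(n-1)$-fold groupoid with one linear bivector field and $n-1$ linear trivector fields. No multivector field of higher degree is needed, although the brackets go up to arity $n+1$, and for even $n$ no trivector field can be omitted in general. The dual is unique up to linear Morita equivalence, and it determines the Lie $n$-algebra up to quasi-isomorphism. The proof rests on a rectification theorem: every finite-dimensional Lie $n$-algebra is quasi-isomorphic to a finite-dimensional one with no brackets of arity greater than three.
\end{abstract}

\section{Introduction}

An $L_\infty$-algebra \cite{LS} has a sequence of brackets $l_k$ in which the higher ones control the failure of the Jacobi identity. Those concentrated in degrees $0,\dots,n-1$ are called Lie $n$-algebras, and their brackets have arity at most $n+1$. For $n=2$ they are the categorified Lie algebras of \cite{BC}. Since Lie algebras are dual to linear Poisson manifolds, one may ask which geometric objects are dual to Lie $n$-algebras.

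Lang, Sheng and Xu answered this question for $n=2$ \cite[Theorems 5.6 and 5.9]{LSX}. The dual is a $2$-vector space with a linear bivector field and a linear trisection, and these form a quasi-Poisson groupoid in the sense of \cite{ILX}. This groupoid was studied further in \cite{CLL}. For $n\geq3$ the descriptions that we know are infinitesimal or homotopy-theoretic. The shifted dual $\g^*[n-1]$ is a homotopy Poisson manifold \cite{LSX}, the degree $3$ analogue of a Courant algebroid is described in \cite{LiuS}, and there is a general theory of shifted Poisson stacks \cite{CPTVV,Pridham}. The latter is related to quasi-Poisson groupoids in \cite{BCLX,Safronov} when the shift is $1$. These works do not produce, for $n\geq 3$, multivector fields on a finite-dimensional higher groupoid which satisfy Schouten bracket equations.

We construct such fields on an $(n-1)$-fold groupoid, that is, a manifold with $n-1$ commuting groupoid structures. Our notion of a quasi-Poisson structure extends those for double groupoids and $2$-groups in \cite{AC,CSX,Mackenzie}. The use of multiple groupoids as models for homotopy types goes back to Loday \cite{Loday}, and the underlying groupoids of our duals are linear versions of Porter's cubes \cite{Porter}. We first give a closed formula for a dual of any Lie $n$-algebra (Theorem \ref{thm:explicit}). Then we show that duality is a bijection between quasi-isomorphism classes of Lie $n$-algebras and linear Morita classes of Lie-quasi-Poisson $(n-1)$-fold groupoids (Theorem \ref{thm:class}).

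The closed formula involves multivector fields of all degrees up to $n+1$. Our main result (Theorem \ref{thm:main}) is that those of degree greater than three can always be removed. Every Lie $n$-algebra has a finite-dimensional dual $(\Gamma,\pi,\phi_1,\dots,\phi_{n-1})$, with a linear bivector field $\pi$ and one linear trivector field for each groupoid structure, such that
\begin{equation}\label{eq:cubic}
\half[\pi,\pi]_S=\sum_{i=1}^{n-1}\big(\overleftarrow{\phi_i}-\overrightarrow{\phi_i}\big),\qquad
[\pi,\overrightarrow{\phi_i}]_S=0,\qquad [\overrightarrow{\phi_i},\overrightarrow{\phi_j}]_S=0 .
\end{equation}
For $n=2$ these are the equations in \cite{LSX}. The trivector fields cannot all be removed for any $n$, and for even $n$ there are examples in which none of them can be removed (Theorem \ref{thm:sharp}).

The main step is algebraic. Every $L_\infty$-algebra is quasi-isomorphic to a dg Lie algebra, but already for the string Lie $2$-algebra the latter must be infinite-dimensional. We prove that finite dimension can always be kept if one also allows $l_3$ (Theorem \ref{thm:rect}). The idea is to make $l_3$ as free as possible. This costs only finitely many dimensions, because $l_3$ raises the degree, and it allows all higher brackets to be gauged away. Free ternary algebras of this kind were studied by Hanlon and Wachs \cite{HW}; we prove directly the vanishing statement that we need. The passage to groupoids uses Sullivan's polynomial forms \cite{Sullivan}. Altogether we have
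$$
\mbox{Lie $n$-algebra }\g\ \longmapsto\ \mbox{cubic model }\h\ \longmapsto\ \mbox{cube }C\ \longmapsto\ (\Gamma,\pi,\phi_1,\dots,\phi_{n-1}).
$$
In the last section we record that the other construction of \cite{LSX}, a new Lie $2$-algebra mapping to a given one, also extends to all $n$. This is a short consequence of ideas in \cite{Bandiera,Getzler}.

\vspace{2mm}
\noindent{\bf Notations:}
We work over $\R$, fix $n\geq2$, and put $m=n-1$ and $[m]=\{1,\dots,m\}$. Gradings are homological, so our $\g_j$ is the $\g_{-j}$ of \cite{LSX}, and a $j$-form has degree $-j$. Lie $n$-algebras $\g=\g_0\oplus\cdots\oplus\g_m$ are always finite-dimensional. The symbols $\theta_1,\dots,\theta_m$ are anticommuting variables of degree $1$, and $\theta_I$ is their ordered product over $I\subset[m]$. The Koszul sign rule is used throughout.

\section{Preliminaries}

For a graded vector space $V$, let $\huaD(V)=\prod_{k\geq1}\Hom(\wedge^kV,V)$ with the Nijenhuis--Richardson bracket. An operation of arity $k$ which raises degrees by $p$ has degree $k-1-p$ in $\huaD(V)$. An $L_\infty$-structure is an element $l=\sum l_k$ of degree $1$ with $[l,l]=0$. For a commutative dg algebra $(A,d)$, multilinear extension gives a map of graded Lie algebras $A\otimes\huaD(V)\to\huaD(A\otimes V)$, and $[d,aP]=(da)P$.

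If $V$ is non-negatively graded and of finite type, operations can be viewed as derivations of the free graded commutative algebra $\CE(V)$, whose space of generators of cohomological degree $j+1$ is $V_j^*$. We call the polynomial degree in $\CE(V)$ the {\bf order}.

\begin{defi}
An $L_\infty$-algebra is {\bf cubic} if $l_k=0$ for all $k\geq4$. Its defining equations are then
\begin{equation}\label{eq:L3}
[l_1,l_1]=[l_1,l_2]=[l_2,l_3]=[l_3,l_3]=0,\qquad [l_1,l_3]+\half[l_2,l_2]=0 .
\end{equation}
\end{defi}

Every Lie $n$-algebra is quasi-isomorphic to a {\bf minimal} one, meaning that $l_1=0$, and every quasi-isomorphism has a quasi-inverse \cite{Kontsevich}. We also use the following case of the Goldman--Millson theorem.

\begin{thm}{\rm(\cite[Theorem 1.1]{DR})}\label{thm:GM}
Let $L'\subset L$ be $L_\infty$-algebras with compatible complete descending filtrations starting at $F_1$. If $F_kL'\to F_kL$ is a quasi-isomorphism for all $k$, then every Maurer--Cartan element of $L$ is homotopic to one in $L'$.
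\end{thm}

A $k$-vector field $P$ on a Lie groupoid is {\bf multiplicative} if the graph of the multiplication is coisotropic for $P\oplus P\oplus(-1)^{k+1}P$ \cite{ILX}. If $P=\overrightarrow{u}$ is right-invariant, we write $\partial P=\overrightarrow u-\overleftarrow u$. The signs in the Schouten bracket $[\cdot,\cdot]_S$ are chosen so that it is the bracket of $\huaD(W)$ on linear multivector fields on $W^*$.

Let $\Gamma$ be an $m$-fold Lie groupoid. A multivector field on $\Gamma$ has {\bf type} $I\subset[m]$ if it is right-invariant for the $i$-th groupoid structure when $i\in I$, and multiplicative for it when $i\notin I$. We write $\partial_i$ for the operator $\partial$ of the $i$-th structure, and put
\begin{equation}\label{eq:partial}
\partial(\theta_IP)=\sum_{i\in I}\frac{\partial\theta_I}{\partial\theta_i}\,\partial_iP .
\end{equation}

\begin{defi}
A {\bf quasi-Poisson structure} on $\Gamma$ is a sum $\Pi=\sum_I\theta_I\Pi_I$, where $\Pi_I$ is an $(|I|+2)$-vector field of type $I$, such that $\partial\Pi+\half[\Pi,\Pi]_S=0$. It is {\bf cubic} if $\Pi_I=0$ for $|I|\geq2$. If $\Gamma$ is an $m$-fold groupoid in finite-dimensional vector spaces and all $\Pi_I$ are linear, then $(\Gamma,\Pi)$ is a {\bf Lie-quasi-Poisson $m$-fold groupoid}.
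\end{defi}

In the cubic case, write $\Pi_\emptyset=\pi$ and $\Pi_{\{i\}}=\overrightarrow{\phi_i}$. The equation for $\Pi$ is then \eqref{eq:cubic}. For $m=1$ we recover \cite[Definition 5.8]{LSX}.

\section{Lie $n$-algebras and multiple quasi-Poisson groupoids}

In this section, we show that the linear functions on a Lie-quasi-Poisson $m$-fold groupoid form a Lie $n$-algebra. Then we prove that every Lie $n$-algebra arises in this way, essentially uniquely.

A {\bf cube} $C$ is a family of finite-dimensional vector spaces $C_I$, $I\subset[m]$, with commuting maps $\partial_i:C_I\to C_{I\setminus i}$ for $i\in I$. Thus there is a structure map $C_I\to C_J$ whenever $J\subset I$. The total complex is $\Tot C=\bigoplus\theta_IC_I$, with the differential \eqref{eq:partial}. We often use the following observation:
\begin{equation}\label{eq:obs}
\mbox{if for some $i$ all the maps $\partial_i$ are bijective, then $\Tot C$ is acyclic.}
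\end{equation}

Let $W=\bigoplus C_I$. Each $i$ gives a splitting $W=W^0\oplus W^1$ into the summands with $i\notin I$ and $i\in I$, and a map $d=\partial_i:W^1\to W^0$. The abelian group $(W^0)^*$ acts on $(W^1)^*$ by $\alpha\cdot\xi=\alpha-\xi\circ d$, so $W^*$ is an action groupoid. These $m$ structures make $\Gamma(C)=W^*$ an $m$-fold groupoid. By iterating the equivalence between $2$-vector spaces and $2$-term complexes \cite{BC}, every $m$-fold groupoid in finite-dimensional vector spaces has this form.

Given cubes $B^1,\dots,B^k$ and $C$, an {\bf operation of type} $I$ is a family of maps
$$
P:B^1_{I_1}\otimes\cdots\otimes B^k_{I_k}\longrightarrow C_{I\cup I_1\cup\cdots\cup I_k}
$$
which commutes with the structure maps in the indices $I_1,\dots,I_k$. Composition with the structure maps of $C$ makes these operations into a cube $\huaH(B^1,\dots,B^k;C)$. The rule
$$
(\theta_IP)(\theta_{I_1}w_1,\dots,\theta_{I_k}w_k)=\theta_I\theta_{I_1}\cdots\theta_{I_k}P(w_1,\dots,w_k)
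$$
defines a map, compatible with composition,
\begin{equation}\label{eq:tot}
\Tot\huaH(B^1,\dots,B^k;C)\longrightarrow\Hom(\Tot B^1\otimes\cdots\otimes\Tot B^k,\Tot C).
\end{equation}
It is injective, because $P$ is determined by its values for pairwise disjoint $I,I_1,\dots,I_k$. It is also a chain map. Indeed, for an index $i$ which occurs at most once, this is the Leibniz rule. If $i$ occurs more than once, removing one occurrence does not change the value of $P$, and the coefficients of these terms add up to the $\theta_i$-derivative of a vanishing product.

\begin{lem}\label{lem:dictionary}
The linear $k$-vector fields of type $I$ on $\Gamma(C)$ are the skew-symmetric elements of $\huaH(C,\dots,C;C)_I$, and the two meanings of $\partial_i$ agree.
\end{lem}
\pf The conditions can be checked for one index $i$ at a time. Use the notation above, with $x,x_j\in W^0$ and $b,b'\in W^1$. The space $W$ is a $2$-vector space with source $\mathsf s(x+b)=x$ and target $\mathsf t(x+b)=x+db$. The annihilator of the graph of the multiplication of $W^*$ consists of the triples $(w,w',-w\circ w')$ with $w,w'$ composable. Hence $P:\wedge^kW\to W$ is multiplicative if and only if it is a functor. Preservation of units, sources and targets, together with the interchange law, amounts to
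\begin{gather*}
P(W^0,\dots,W^0)\subset W^0,\qquad P(W^1,W,\dots,W)\subset W^1,\\
dP(b,x_2,\dots,x_k)=P(db,x_2,\dots,x_k),\qquad P(b,b',\dots)=P(b,db',\dots).
\end{gather*}
These are the conditions at $i$ on an operation of type $I$ with $i\notin I$.

A linear section $u:\wedge^kW^0\to W^1$ has the invariant extensions
$$
\overrightarrow u(w_1,\dots,w_k)=u(\mathsf tw_1,\dots,\mathsf tw_k),\qquad
\overleftarrow u(w_1,\dots,w_k)=(1-d)\,u(\mathsf sw_1,\dots,\mathsf sw_k).
$$
So $P$ is right-invariant if and only if it has values in $W^1$ and $P(b,\dots)=P(db,\dots)$. These are the conditions for $i\in I$. Finally, $\overrightarrow u-\overleftarrow u$ equals $d\circ\overrightarrow u$ on $W^0$, and equals $\overrightarrow u$ as soon as one argument is in $W^1$. \qed\vspace{3mm}

Since \eqref{eq:tot} is an injective chain map compatible with composition, we obtain the following.

\begin{pro}\label{pro:dictionary}
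The map $\Pi\mapsto\partial+\Pi$ is a bijection from the linear quasi-Poisson structures on $\Gamma=\Gamma(C)$ to the $L_\infty$-structures on $\Tot C$ with $l_1=\partial$ whose other brackets lie in the image of \eqref{eq:tot}. The resulting Lie $n$-algebra $\g(\Gamma)$ is cubic if and only if $\Pi$ is.
\end{pro}

\begin{defi}
A {\bf dual} of a Lie $n$-algebra $\g$ is a Lie-quasi-Poisson $m$-fold groupoid $\Gamma$ such that $\g(\Gamma)$ is quasi-isomorphic to $\g$. A {\bf linear Morita morphism} $\Gamma'\to\Gamma$ is an $L_\infty$-quasi-isomorphism $\g(\Gamma)\to\g(\Gamma')$ whose components lie in the image of \eqref{eq:tot}. The equivalence relation generated by these morphisms is {\bf linear Morita equivalence}.
\end{defi}

The first component of a linear Morita morphism is a map of cubes, so its transpose is a morphism of $m$-fold groupoids. The higher components play the role of the twists in \cite{BCLX}. For $m=1$, every $2$-term $L_\infty$-algebra satisfies the condition in Proposition \ref{pro:dictionary}, and we obtain the groupoid of \cite[Theorem 5.6]{LSX}, up to sign conventions.

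Now we construct a dual for arbitrary $m$. Let $t_1,\dots,t_m$ be the coordinates on $\R^m$, let $\Lambda$ be the exterior algebra on $dt_1,\dots,dt_m$, and put
$$
\sigma=\sum t_i,\qquad \eta=\sum\theta_i\,dt_i,\qquad \kappa=\sum\theta_it_i .
$$
For $0\leq j\leq m$, let $K^j_I$ be the space of $j$-forms in $dt_I\Lambda/(d\sigma\, dt_I\Lambda)$. The inclusions of ideals make $K^j$ a cube, which we regard as ungraded. Then $\eta^j$ is a $j$-cycle of $\Tot K^j$.

\begin{lem}\label{lem:K}
The homology of $\Tot K^j$ is one-dimensional and spanned by $\eta^j$. For any cube $M$, evaluation at $\eta^j$ identifies the maps of cubes $K^j\to M$ with the $j$-cycles of $\Tot M$.
\end{lem}
\pf Let $F^j_I$ be the space of $j$-forms in $dt_I\Lambda$. The cube $F^j$ is freely generated by the elements $dt_J\in F^j_J$ with $|J|=j$. Its quotient $K^j$ is defined by the relations $\partial\eta^j=j\,d\sigma\,\eta^{j-1}=0$. This proves the second statement.

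For $j<m$, multiplication by $d\sigma$ gives an exact sequence $0\to K^j\to F^{j+1}\to K^{j+1}\to0$. The summand of $F^{j+1}$ generated by $dt_J$ satisfies \eqref{eq:obs} for $i\in J$. So the connecting map is an isomorphism, and it sends $\eta^{j+1}$ to $(j+1)\eta^j$. Since $\Tot K^0=\R$, the first statement follows by induction. \qed

\begin{thm}\label{thm:explicit}
Let $\g$ be a minimal Lie $n$-algebra and $K(\g)=\bigoplus_jK^j\otimes\g_j$. Then $\Gamma(K(\g))$ is a dual of $\g$, with
$$
\Pi=\sum_{k=2}^{n+1}\eta^{k-2}\,l_k .
$$
\end{thm}
\pf The coefficient of $\theta_I$ in $\Pi$ is a multiple of $dt_I\,l_{|I|+2}$. Extended multilinearly over $\Lambda$, it induces an operation of type $I$ on $K(\g)$. We have $\partial\Pi=0$, since $\partial\eta=d\sigma$. The part of $[\Pi,\Pi]$ of arity $k$ is $\eta^{k-3}$ times the corresponding part of $[l,l]$, so it vanishes. Finally, $x\mapsto\eta^jx$, for $x\in\g_j$, preserves all brackets. It is a quasi-isomorphism by Lemma \ref{lem:K}. \qed

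\begin{ex}{\rm({\bf Lie $3$-algebras})
For $n=3$, the cube $C=K(\g)$ has $C_\emptyset=\g_0\oplus\g_1$, $C_{\{1\}}=C_{\{2\}}=\g_1$ and $C_{\{1,2\}}=\g_2$. The dual is a double groupoid structure on $\g_0^*\times(\g_1^*)^3\times\g_2^*$. The extra copies of $\g_1$ carry the bracket $\g_1\otimes\g_1\to\g_2$, which would be forced to vanish if $\g_1$ appeared only in $C_{\{1\}}$, since $\theta_1^2=0$.}
\end{ex}

For a complex $X$, let $\tau_jX$ be the subcomplex consisting of the elements of degree greater than $j$ and the $j$-cycles.

\begin{lem}\label{lem:key}
If $B^1,\dots,B^k$ are direct sums of cubes $K^j$ and $M$ is any cube, then \eqref{eq:tot} is a quasi-isomorphism from $\Tot\huaH(B^1,\dots,B^k;M)$ to $\tau_0\Hom(\Tot B^1\otimes\cdots\otimes\Tot B^k,\Tot M)$.
\end{lem}
\pf We have $\huaH(B^1,\dots,B^k;M)=\huaH(B^1;\huaH(B^2,\dots,B^k;M))$. Also $\tau_0\Hom(X,\tau_0Y)=\tau_0\Hom(X,Y)$ for non-negatively graded $X$. So by induction it is enough to treat $k=1$ and $B^1=K^j$.

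Take a second set of odd variables $\theta_i'$ and form the double complex $T=\bigoplus\theta_I\theta'_JM_{I\cup J}$. By \eqref{eq:obs}, the columns with fixed $I\neq\emptyset$ and the rows with fixed $J\neq\emptyset$ are acyclic. Let $T'\subset T$ be obtained by applying $\tau_j$ to each column. By Lemma \ref{lem:K}, the bottom row of $T'$ is $\Tot\huaH(K^j;M)$, shifted by $j$. The column $I=\emptyset$ of $T'$ is $\tau_j\Tot M$. The inclusions of this row and of this column into $T'$ are quasi-isomorphisms.

Setting $\theta'=\theta$ defines a chain map $T'\to\tau_j\Tot M$ which is left inverse to the inclusion of the column. Hence its restriction to the bottom row is a quasi-isomorphism. This restriction is evaluation at $\eta^j$, and the claim follows from Lemma \ref{lem:K}. \qed

\begin{thm}\label{thm:class}
The assignment $\Gamma\mapsto\g(\Gamma)$ is a bijection from the linear Morita classes of Lie-quasi-Poisson $(n-1)$-fold groupoids to the quasi-isomorphism classes of Lie $n$-algebras.
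\end{thm}
\pf Surjectivity is Theorem \ref{thm:explicit}. Let $\Gamma(M)$ be a dual of a minimal $\g$, and put $B=K(\g)$. There is an $L_\infty$-quasi-isomorphism $f:\Tot B\to\Tot M$. It is a Maurer--Cartan element of the convolution $L_\infty$-algebra $\prod_{k\geq1}\Hom(\wedge^k\Tot B,\Tot M)$, which is filtered by arity. Let $L$ be obtained by applying $\tau_0$ to each factor, and let $L'\subset L$ consist of the elements in the image of \eqref{eq:tot}. The convolution brackets are given by composition with the brackets of $\Tot B$ and $\Tot M$, so $L$ and $L'$ are subalgebras. Moreover $f\in L$.

Taking skew-symmetric parts in Lemma \ref{lem:key}, we see that $L'\to L$ is a quasi-isomorphism on the associated graded complexes, and hence on each $F_k$. By Theorem \ref{thm:GM}, $f$ is homotopic to an element of $L'$. Its linear part is chain homotopic to that of $f$, so it is a linear Morita morphism $\Gamma(M)\to\Gamma(K(\g))$. Thus all duals of $\g$ are equivalent. \qed

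\section{Lie $n$-algebras and cubic $L_\infty$-algebras}

In this section, we remove the brackets of arity greater than three without leaving finite dimensions.

\begin{thm}\label{thm:rect}
Every Lie $n$-algebra is quasi-isomorphic to a finite-dimensional cubic Lie $n$-algebra $\h$. Moreover, $\h$ can be given an additional grading $\h=\bigoplus_{w\geq0}\h^w$, called the weight, such that $\h^0=\h_0$, $l_1$ preserves the weight, $l_2$ does not decrease it, and $l_3$ increases it strictly.
\end{thm}

The proof needs two lemmas. Let $S=\Sym(U)$, where $U$ is of finite type and in positive cohomological degrees. Let $\delta$ be a differential on $S$ with $\delta U\subset\Sym^3U$. We call $S$ {\bf good} if every cocycle of order at least $3$ is exact.

\begin{lem}\label{lem:good}
\begin{itemize}
\item[\rm(i)] Suppose that $S$ has a grading, called the length, which is positive on $U$ and preserved by $\delta$. If all cocycles of order $3$ are exact, then $S$ is good.
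\item[\rm(ii)] If $S$ is good and $\zeta\in U$ is homogeneous with $\delta\zeta=0$, then $S/(\zeta)$ is good.
\end{itemize}
\end{lem}
\pf (i) Let $c$ be a homogeneous cocycle of order $p\geq4$ and length $\lambda$. We use induction on $\lambda$. Let $\nabla:S\to S\otimes U$ be the universal derivation, and extend $\delta$ to the $S$-module $S\otimes U$ so that it commutes with $\nabla$. Filter $S\otimes U$ by the length of the second factor. For $u\in U$, the element $\delta u$ involves only shorter generators, so the associated graded differential is $\delta\otimes1$.

The coefficients of the cocycle $\nabla c$ have order $p-1\geq3$ and length less than $\lambda$. By induction we can remove them by coboundaries, one filtration step at a time, and so $\nabla c=\delta\gamma$. The $S$-linear map $e:S\otimes U\to S$ with $e(\nabla u)=\mathrm{length}(u)\,u$ commutes with $\delta$. Therefore $\lambda c=e(\nabla c)=\delta e(\gamma)$.

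(ii) Let $c\in S$ be homogeneous of order $p\geq3$ with $\delta c=\zeta c'$, so that $c'$ has order $p+1$. If $\zeta$ is even, then $\delta c'=0$, and hence $c'=\delta f$. The cocycle $c-\zeta f$ is exact in $S$, so $c$ is exact modulo $\zeta$.

If $\zeta$ is odd, then $c'$ is a cocycle modulo $\zeta$. The difference between degree and order is non-negative for non-zero elements, and it is smaller for $c'$ than for $c$. By induction on this difference, $c'\equiv\delta f$ modulo $\zeta$. Then $c+\zeta f$ is a cocycle in $S$, and we conclude as before. \qed

\begin{lem}\label{lem:resolution}
Let $\frkl$ be a finite-dimensional non-negatively graded Lie algebra. There are a non-negatively graded cubic $L_\infty$-algebra $(\frkp,q_1,q_2,q_3)$ of finite type, a strict surjective quasi-isomorphism $p:\frkp\to\frkl$, and two more non-negative gradings $\omega,r$ on $\frkp$, with the following properties.
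\begin{itemize}
\item[\rm(i)] $q_1$ and $q_2$ preserve $\omega$ and $r$, while $q_3$ preserves $\omega$ and raises $r$ by $1$.
\item[\rm(ii)] The degree is at least $\omega+r$. On the part $r=0$ the degree equals $\omega$ and $p$ is an isomorphism, and $p$ vanishes on the part $r>0$.
\item[\rm(iii)] $\CE(\frkp)$ is good for the differential $\delta$ dual to $q_3$.
\end{itemize}
\end{lem}
\pf By Ado's theorem, there is a faithful finite-dimensional representation $\rho:\frkl_0\to\mathrm{End}(E)$. Consider the graded $\frkl$-module $V=\mathrm{End}(E)\oplus\frkl_{>0}$. On the first summand, which is in degree $0$, $\frkl_0$ acts by left multiplication and $\frkl_{>0}$ acts by zero. On the second, $\frkl$ acts by the adjoint action. Put $\chi(x)=\rho(x)$ for $x\in\frkl_0$, and $\chi(x)=jx$ for $x\in\frkl_j$ with $j>0$. Then $\chi:\frkl\to V$ is an injective $1$-cocycle, so its graph is a subalgebra of $\frkl\ltimes V$.

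We construct free graded commutative algebras $S_0\subset S_1\subset\cdots$ with a linear differential $d$ and a cubic differential $\delta$ which anticommute. Let $S_0=\CE(V)$, with $d=\delta=0$ and generators of length $1$. Given $S_{r-1}$, consider the finite-dimensional space of its $\delta$-cocycles $c$ of order $3$ and length $2r+1$. Adjoin generators $u_c$ and $z_c$, depending linearly on $c$, of length $2r+1$ and degrees $|c|-1$ and $|c|$, with
$$
du_c=z_c,\qquad dz_c=0,\qquad \delta u_c=c,\qquad \delta z_c=-dc .
$$
The relations $d^2=\delta^2=d\delta+\delta d=0$ continue to hold. Let $S=\bigcup S_r$. An element of order $3$ and length $2r+1$ lies in $S_{r-1}$, so all cocycles of order $3$ in $S$ are exact. By Lemma \ref{lem:good}(i), $S$ is good.

Let $\omega$ be the degree on $V$, extend it additively to monomials, and give $u_c$ and $z_c$ the same $\omega$ as $c$. By induction, a generator of length $2r+1$ has degree at least $\omega+r+1$. Hence $S=\CE(\huaV)$ for a cubic $L_\infty$-algebra $\huaV$ of finite type with zero binary bracket. The inclusion $S_0\subset S$ is dual to a strict surjective quasi-isomorphism $\varpi:\huaV\to V$.

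No choices were made in constructing $S$. So $\frkl$ acts on $\huaV$ by derivations of its brackets, through $x\cdot u_c=(-1)^{|x|}u_{x\cdot c}$ and $x\cdot z_c=z_{x\cdot c}$, and $\varpi$ is equivariant. Define
$$
\frkp=\{(x,v)\in\frkl\ltimes\huaV\ :\ \varpi(v)=\chi(x)\},\qquad p(x,v)=x .
$$
This is the preimage of the graph of $\chi$, and therefore an $L_\infty$-subalgebra. The kernel of $p$ is the acyclic complex $\ker\varpi$. Properties (i) and (ii) hold by construction.

Since $\chi$ is injective, $(x,v)\mapsto v$ embeds $\frkp$ in $\huaV$, preserving the ternary bracket. Thus $(\CE(\frkp),\delta)$ is the quotient of $S$ by the generators in $V^*$ which annihilate $\chi(\frkl)$. These are $\delta$-closed, so (iii) follows by repeated use of Lemma \ref{lem:good}(ii). \qed\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{thm:rect}.}
We may assume that $\g$ is minimal. Apply Lemma \ref{lem:resolution} to the graded Lie algebra $(\g,l_2)$, and put $\h=\frkp/(\frkp_{>m}+q_1\frkp_{m+1})$. This is a finite-dimensional cubic Lie $n$-algebra with structure $Q_0=q_1+q_2+q_3$. It inherits the gradings $\omega,r$ and the strict surjective quasi-isomorphism $p$ to $(\g,l_2)$.

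\smallskip
\emph{Step 1. If $P\in\huaD(\h)$ has degree $1$ and arity $k\geq4$, and $[q_3,P]=0$, then $P=[q_3,\beta]$ for some $\beta$ of degree $0$ and arity $k-2$.}

View $P$ as an element of $\CE(\h)\otimes\h$. Up to sign, $[q_3,\cdot]$ is $\delta\otimes1$ plus a term which raises the degree of the second factor. Let $j\leq m$ be the lowest degree of the second factor occurring in $P$. The corresponding coefficients are $\delta$-cocycles of order $k$ and degree $j+2$ in $\CE(\h)\subset\CE(\frkp)$. By Lemma \ref{lem:resolution}(iii), they have primitives of order $k-2\geq2$ and degree $j+1\leq m+1$. Such primitives involve only generators of degree at most $m$, so they lie in $\CE(\h)$. Subtracting the corresponding coboundary from $P$ increases $j$, and the claim follows by induction.

\smallskip
\emph{Step 2. There is an $L_\infty$-structure $Q=Q_0+Q_1+\cdots+Q_m$ on $\h$ for which $p:\h\to\g$ is a strict quasi-isomorphism. For $s\geq1$, the term $Q_s$ raises $\omega$ by $s$ and is a sum of operations of arity at least $2$.}

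The complex $\prod_{k\geq2}\Hom(\wedge^k\h,\ker p)$ with differential $[Q_0,\cdot]$ is acyclic. Indeed, the filtration by arity is finite in each degree, and $\ker p$ is acyclic for $q_1$. We construct $Q_s$ inductively as a lift of $l_{s+2}$, which raises $\omega$ by $s$. The required equation is
\begin{equation}\label{eq:order}
[Q_0,Q_s]+\half\sum_{0<a<s}[Q_a,Q_{s-a}]=0 .
\end{equation}
For an arbitrary homogeneous lift, the left side is a cocycle in the above complex. So we can correct the lift to make it vanish. Operations which raise $\omega$ by more than $m$ are zero, so the process ends.

\smallskip
\emph{Step 3. The structure $Q$ is isomorphic to a cubic one of the same form.}

Suppose that $Q_a$ has arity at most $3$ for all $a<s$. Let $P$ be the component of $Q_s$ of highest arity $k$, and assume $k\geq4$. The sum in \eqref{eq:order} has arity at most $5$. Hence the part of \eqref{eq:order} of arity $k+2$ is $[q_3,P]=0$. By Step 1, $P=[q_3,\beta]$, and we may take $\beta$ to raise $\omega$ by $s$.

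Since $\beta$ has degree $0$ and arity at least $2$, the structure $e^{\ad_\beta}Q$ is $L_\infty$-isomorphic to $Q$. It has the same terms $Q_a$ for $a<s$, and $Q_s$ is replaced by $Q_s-[Q_0,\beta]$, which has arity less than $k$. After finitely many such changes, all the $Q_s$ have arity at most $3$.

\smallskip
Finally, put $w=(m+1)\omega+r$. By Lemma \ref{lem:resolution}(ii), $\h^0=\h_0$. The operations $q_1,q_2$ preserve $w$, and $q_3$ raises it by $1$. The arguments of a non-zero binary or ternary bracket have total degree at most $m$, so their total $r$ is at most $m$. Therefore every $Q_s$ with $s\geq1$ raises $w$ by at least $1$. \qed

\begin{ex}{\rm({\bf a bracket of arity five})
Let $\xi$ be the matrix of generators of $\CE(\mathfrak{gl}_N)$, with $d\xi=-\xi^2$. Adjoining $y$ of degree $4$ with $dy=\operatorname{tr}\xi^5$ defines a Lie $4$-algebra, which has $l_5\neq0$ for $N\geq3$. Now adjoin matrices $v,z$ of degrees $2,3$, with $dv=z+\xi^3-\xi v$ and $dz=-\xi z$. They form contractible pairs, and $y'=y-\operatorname{tr}(\xi^2v+\half v^2)$ satisfies
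$$
dy'=\operatorname{tr}(\xi v^2-\xi^2z-vz).
$$
The generators $\xi,v,z,y'$ thus define a cubic model.}
\end{ex}

\section{Cubic $L_\infty$-algebras and Lie-quasi-Poisson groupoids}

In this section, we prove the main theorem and then examine its sharpness.

\begin{thm}\label{thm:main}
Every Lie $n$-algebra $\g$ has a cubic dual. That is, there is a finite-dimensional $(n-1)$-fold vector groupoid $\Gamma$, with a linear bivector field $\pi$ and linear trivector fields $\overrightarrow{\phi_1},\dots,\overrightarrow{\phi_{n-1}}$ of types $\emptyset,\{1\},\dots,\{n-1\}$, such that \eqref{eq:cubic} holds and $\g(\Gamma)$ is quasi-isomorphic to $\g$. It is unique up to linear Morita equivalence.
\end{thm}

Theorem \ref{thm:explicit} does not apply to a cubic model, which is in general not minimal. We replace constant forms by polynomial forms of bounded size, and divide $l_3$ among the $m$ groupoid structures by means of the partition of unity $\sum t_i=1$.

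Give each $t_i$ and $dt_i$ size $1$. For $w\geq0$, let $\Omega_I(w)$ be the span of those monomial forms on $\R^m$ which have size at most $mw$ and are divisible by $t_i$ or by $dt_i$ for each $i\in I$. Restriction to the hyperplane $\sigma=1$ has an image $\overline\Omega_I(w)$ and a kernel $\widehat\Omega_I(w)$. The inclusions make all three families into cubes of complexes. Note that
$$
\Omega_I(w)\,\Omega_J(w')\subset\Omega_{I\cup J}(w+w'),\qquad t_i,dt_i\in\Omega_{\{i\}}(1),\qquad \sigma-1,d\sigma\in\widehat\Omega_\emptyset(1).
$$

\begin{lem}\label{lem:forms}
Fix $w\geq1$ and omit it from the notation. Let $G^j_I$ be the space of closed $j$-forms in $\Omega_I$ modulo $d\widehat\Omega_I^{j-1}$. Then $\Tot\overline\Omega{}^j$ is acyclic for $0\leq j<m$. For $0\leq j\leq m$, the homology of $\Tot G^j$ is one-dimensional and spanned by $\eta^j$.
\end{lem}
\pf Multiplying by powers of $\sigma$, we can represent each element of $\overline\Omega{}_I^j$ by a form of size exactly $mw$. This gives
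$$
\overline\Omega{}^j_I=\bigoplus_{|\alpha|=mw-j}t^\alpha\otimes\big(\mbox{$j$-forms in the image of }dt_{I\setminus\operatorname{supp}\alpha}\,\Lambda\mbox{ in }\Lambda/(d\sigma)\big).
$$
Since $mw>j$, each $\alpha$ has non-empty support. Its summand satisfies \eqref{eq:obs} for $i\in\operatorname{supp}\alpha$. This proves the first statement.

Contraction with the Euler vector field shows that $\Omega_I$ is acyclic for $I\neq\emptyset$, and that the cohomology of $\Omega_\emptyset$ consists of the constants. If $I\neq[m]$, choose $v\notin I$ and use the $t_i$ with $i\neq v$ as coordinates on the hyperplane. Then $\overline\Omega_I$ has the same description in $m-1$ variables, and hence the same cohomology. So $\widehat\Omega_I$ is acyclic for $I\neq[m]$.

The double complex $\Tot\overline\Omega$ is acyclic by the first statement. Only its columns $\emptyset$ and $[m]$ have cohomology, and the former contributes just the constants. Therefore $\overline\Omega_{[m]}$ has cohomology only in $(m-1)$-forms, and $\widehat\Omega_{[m]}$ only in $m$-forms.

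It follows that for $j<m$ there is an exact sequence of cubes
$$
0\longrightarrow G^j\longrightarrow\overline\Omega{}^j\longrightarrow G^{j+1}\longrightarrow0 .
$$
The first map is restriction, and it is injective because $H^j(\widehat\Omega_I)=0$. The second map lifts a form to $\Omega_I$ and applies $d$, and it is surjective because $H^{j+1}(\Omega_I)=0$. The element $\kappa\eta^j\in\Tot\overline\Omega{}^j$ has boundary $\eta^j$, and $d(\kappa\eta^j)=-\eta^{j+1}$. So the connecting isomorphism relates $\eta^{j+1}$ to $\pm\eta^j$. Since $\Tot G^0=\R$, the lemma follows. \qed\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Uniqueness is Theorem \ref{thm:class}. For existence, replace $\g$ by a model $\h$ as in Theorem \ref{thm:rect}. Extend its brackets multilinearly over the polynomial forms, and put $D=d+l_1$. Define
\begin{align*}
Z_I&=\Big\{\mbox{$D$-cycles of degree $0$ in }\bigoplus_w\Omega_I(w)\otimes\h^w\Big\},\\
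N_I&=\Big\{\mbox{$D$-boundaries of degree $0$ in }\bigoplus_w\widehat\Omega_I(w)\otimes\h^w\Big\}.
\end{align*}
The spaces $C_I=Z_I/N_I$ form a finite-dimensional cube $C$.

\smallskip
\emph{The quasi-Poisson structure.} Consider the operations
$$
l_2\qquad\mbox{and}\qquad\psi_i=[D,t_il_3]=dt_i\,l_3+t_i\,[l_1,l_3].
$$
They preserve the degree and commute with $D$. The bracket $l_2$ does not decrease the weight, while $l_3$ and $[l_1,l_3]$ increase it. Hence the bounds on the size are respected, and $l_2$ and $\psi_i$ are operations of types $\emptyset$ and $\{i\}$ on the cube $Z$. They are multilinear over the forms, so their value lies in $N$ whenever one argument does. Let $\pi$ and $\overrightarrow{\phi_i}$ be the induced operations on $C$. By Lemma \ref{lem:dictionary}, they are linear multivector fields of the required types on $\Gamma=\Gamma(C)$.

By \eqref{eq:L3} and the Jacobi identity in $\huaD(\h)$, the operations $l_3$ and $[l_1,l_3]$ commute with $l_2$, with each other and with themselves. Therefore $[l_2,\psi_i]=0$ and $[\psi_i,\psi_j]=0$. Moreover,
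$$
\sum_i\psi_i+\half[l_2,l_2]=[D,(\sigma-1)l_3],
$$
and the right side maps cycles into $N$. Thus $\sum\partial_i\overrightarrow{\phi_i}+\half[\pi,\pi]_S=0$ on $C$. This proves \eqref{eq:cubic}. The brackets of $\g(\Gamma)$ are $\partial$, $l_2$ and $\sum\theta_i\psi_i=\eta\,l_3+\kappa\,[l_1,l_3]$.

\smallskip
\emph{A strict morphism $\iota:\h\to\g(\Gamma)$.} Put $\iota(x)=x$ for $x\in\h_0$. For $x\in\h_j$ with $j\geq1$, put
$$
\iota(x)=\eta^jx+\kappa\eta^{j-1}l_1x=-D(\kappa\eta^{j-1}x).
$$
This lies in $\Tot Z$, since $x$ has positive weight and $j\leq m$. The operators $\partial$ and $D$ anticommute, and $\partial(\kappa\eta^{j-1})\equiv\eta^{j-1}$ modulo $\widehat\Omega$. Hence $\partial\iota(x)=\eta^{j-1}l_1x=\iota(l_1x)$ in $\Tot C$.

To check the brackets, work over the algebra freely generated by $\kappa$ and $\eta^{\pm1}$. There $\iota$ is the map $x\mapsto\eta^{|x|}x$ followed by $1+\kappa\eta^{-1}l_1$. Since $\kappa^2=0$, it carries an operation $P$ which raises degrees by $p$ to
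$$
\eta^pP+\kappa\eta^{p-1}[l_1,P].
$$
This is $l_2$ for $P=l_2$, and $\eta\,l_3+\kappa[l_1,l_3]$ for $P=l_3$. The resulting identities contain no negative powers of $\eta$, so they hold in $\Tot C$.

\smallskip
\emph{The morphism $\iota$ is a quasi-isomorphism.} The cube $C$ and the map $\iota$ depend additively on the weight-graded complex $(\h,l_1)$. On $\h^0=\h_0$, the map $\iota$ is the identity. For $w\geq1$, the complex $\h^w$ is a direct sum of two kinds of complexes.

The first kind is a line $\R x$ in degree $j\leq m$. Here $C=G^j\otimes x$ and $\iota(x)=\eta^jx$, so Lemma \ref{lem:forms} applies. The second kind is spanned by $y$ and $x=l_1y$, with $x$ of degree $j<m$. Here taking the coefficient of $x$ identifies $Z_I$ with $\Omega^j_I$ and $N_I$ with $\widehat\Omega^j_I$. So $C=\overline\Omega{}^j$, and both sides are acyclic by Lemma \ref{lem:forms}. \qed\vspace{3mm}

The number of groupoid structures cannot be lowered when $H_m(\g)\neq0$, since a $k$-fold groupoid gives a complex in degrees at most $k$. We now consider the number of trivector fields. Let $\frkk=\mathfrak{su}(n+1)$. Its cohomology is an exterior algebra on classes of cocycles $c_3,c_5,\dots,c_{2n+1}$, with $c_k$ of degree $k$, and its cohomology with coefficients in a non-trivial finite-dimensional irreducible module vanishes. For odd $e\leq m$, let $\g^{(e)}$ be the Lie $n$-algebra with $\frkk$ in degree $0$, $\R$ in degree $e$, and brackets $l_2=[\cdot,\cdot]_\frkk$ and $l_{e+2}=c_{e+2}$.

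\begin{thm}\label{thm:sharp}
In every cubic dual of $\g^{(e)}$, at least $e$ of the trivector fields are non-zero. In particular, for even $n$, all $n-1$ trivector fields are needed for $\g^{(n-1)}$.
\end{thm}
\pf Let $\Gamma(C)$ be a cubic dual, put $J=\{i:\phi_i\neq0\}$, and suppose that $|J|<e$. Then $\bigoplus_{I\subset J}\theta_IC_I$ is an $L_\infty$-subalgebra of $\g(\Gamma)$. It lies in degrees less than $e$ and contains the whole degree $0$ part. Its minimal model $\mathfrak b$ therefore has an $L_\infty$-morphism to $\g^{(e)}$ for which $\mathfrak b_0\to\frkk$ is surjective. By Levi's theorem, this map has a Lie algebra section.

Let $A=\CE(\frkk)\otimes\R[y_3,y_5,\dots,y_e]$ with $dy_k=c_k$. Its cohomology is the exterior algebra on $c_{e+2},\dots,c_{2n+1}$. Filtering by the $y_k$, we get $H(A\otimes M)=H(A)\otimes M^{\frkk}$ for every finite-dimensional $\frkk$-module $M$. This vanishes in degrees $1,\dots,e+1$.

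The section extends inductively to a map of dg algebras $\CE(\mathfrak b)\to A$. Indeed, the obstruction to extending it over $\mathfrak b_j^*$, for $1\leq j<e$, lies in $H^{j+2}(A\otimes\mathfrak b_j)=0$. The composite $\CE(\g^{(e)})\to\CE(\mathfrak b)\to A$ is the identity on $\CE(\frkk)$. But $c_{e+2}$ is exact in $\CE(\g^{(e)})$ and not in $A$, which is a contradiction. \qed

\begin{rmk}
The same argument with $e=1$ shows that the string Lie $2$-algebra $\g^{(1)}$ has no finite-dimensional non-negatively graded dg Lie model. So arity three is optimal in Theorem \ref{thm:rect} for every $n$. For odd $n$, Theorem \ref{thm:sharp} shows that $n-2$ trivector fields may be needed. We do not decide whether $n-2$ always suffice in that case.
\end{rmk}

\section{Lie $n$-algebras and derived brackets}

In this section, we extend \cite[Theorems 4.6 and 4.11]{LSX} to all $n$. The brackets below are Getzler's derived brackets \cite{Getzler}. The existence of a homomorphism can also be deduced from their description as a homotopy fibre in \cite{Bandiera}. We include a direct proof, which gives a formula.

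Let $Q$ be the differential of $\CE(\g)$, and let $X$ be the graded Lie algebra of all derivations of $\CE(\g)$, graded cohomologically. Let $\mathrm{pr}_-$ be the projection to its negative part $X_-$, which is finite-dimensional. Put $\tilde\g_j=X^{-j-1}$ for $0\leq j\leq m$. Let $a\in\CE(\tilde\g)\otimes X_-$ be the tautological element, and let $\epsilon$ be the augmentation of $\CE(\g)$. All the series below are finite.

\begin{pro}
The formula
$$
da=-\frac{\ad_a}{1-e^{-\ad_a}}\,\mathrm{pr}_-\big(e^{-\ad_a}Q\big)
$$
makes $\tilde\g$ a Lie $n$-algebra. The map $\epsilon\circ e^{-a}:\CE(\g)\to\CE(\tilde\g)$ defines an $L_\infty$-morphism $\tilde\g\to\g$ with surjective linear part.
\end{pro}
\pf The formula says that $\Theta=e^{-a}(d+Q)e^a$ has the form $d+Y$ with $Y\in\CE(\tilde\g)\otimes X^{\geq0}$. Hence $\Theta^2-d^2$ lies in $\CE(\tilde\g)\otimes X^{\geq0}$. On the other hand,
$$
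\Theta^2-d^2=e^{-a}d^2e^a-d^2=\frac{1-e^{-\ad_a}}{\ad_a}(d^2a)\in\CE(\tilde\g)\otimes X_- .
$$
So $d^2=0$. Derivations of non-negative degree take values in $\ker\epsilon$, so $\epsilon\Theta=d\epsilon$. On $\CE(\g)$ we obtain $\epsilon e^{-a}Q=\epsilon\Theta e^{-a}=d\,\epsilon e^{-a}$. Up to sign, the linear part sends a vector field to its value at the origin, so it is surjective. \qed\vspace{3mm}

For $n=2$ we have $\tilde\g_0=\g_0\oplus(\g_0^*\otimes\g_1)$ and $\tilde\g_1=\g_1$, and we recover the construction of \cite{LSX} up to sign conventions.

\end{document}
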